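\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Weak $\eps$-nets grow with the Helly number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak $\eps$-net for a finite point set $P$ in a convexity space is a set that meets every convex set containing an $\eps$ fraction of $P$.
We prove that if the space has Radon number $r$ and Helly number $h$, then there is always such a net of size $c(r)\,\eps^{-h}\log\frac1\eps$.
A bound of the same form holds with the fractional Helly number $f$ in the exponent.
The exponent $f$ is optimal, the exponent $h$ is optimal up to an additive $1$, and in terms of $r$ the optimal exponent is $\Theta(r)$.
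We also show that the largest possible fractional and colorful Helly numbers are both $2^{r+O(\log r)}$.
\end{abstract}

\medskip

\section{Introduction}

A \emph{convexity space} is a nonempty set $X$ with a family of subsets, called convex sets, such that $\emptyset$, $X$ and all intersections of convex sets are convex.
We write $\conv(S)$ for the smallest convex set containing $S$, and call a family \emph{intersecting} if all its members have a common point.
Each of the following parameters is the least positive integer with the stated property.
\begin{itemize}
\item \emph{Radon number} $r$: any $r$ points can be split into two parts with intersecting convex hulls.
\item \emph{Helly number} $h$: a finite family of convex sets is intersecting whenever all its subfamilies of size at most $h$ are.
\item \emph{Colorful Helly number} $h_c$: given $h_c$ finite nonempty families of convex sets, if every choice of one set from each is intersecting, then one of the families is intersecting.
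\item \emph{Fractional Helly number} $f$: for each $\alpha>0$ there is a $\beta(\alpha)>0$ such that whenever at least an $\alpha$ fraction of the $f$-tuples of a finite family of convex sets are intersecting, some point lies in at least a $\beta(\alpha)$ fraction of its members.
\end{itemize}
In $\R^d$ we have $r=d+2$ and $h=h_c=f=d+1$.
Levi \cite{Levi} showed that $h\le r-1$ always holds.

A \emph{weak $\eps$-net} for a finite $P\subset X$ is a set $N\subset X$ that meets every convex set containing at least $\eps|P|$ points of $P$.
In $\R^d$, nets of size $O(\eps^{-(d+1)})$ were found by Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK}.
The exponent was lowered to essentially $d$ by Chazelle et al.~\cite{CEG}, and to about $d-\frac12$ by Rubin \cite{Rubin2,Rubind}.
From below, the bound $\Omega(\frac1\eps\log^{d-1}\frac1\eps)$ of Bukh, Matou\v sek and Nivasch \cite{BMN} was recently improved by Bhore, Browne and Zheng \cite{BBZ}, who showed that the exponent is at least $\sqrt{d/2}-O(1)$.

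For abstract spaces, Alon, Kalai, Matou\v sek and Meshulam \cite{AKMM} derived nets of size polynomial in $1/\eps$ from the fractional Helly property.
Bukh \cite{Bukh} asked whether a finite Radon number already gives nets of bounded size.
Moran and Yehudayoff \cite{MY} showed that it is necessary, and obtained nets of quasipolynomial size under an additional separation axiom.
Holmsen and Lee \cite{HL} answered Bukh's question positively for all spaces, with an exponent that is superexponential in $r$.
In his proof that Tverberg numbers are linear in the number of parts, P\'alv\"olgyi \cite{P} suggested that a better understanding of the above parameters could give smaller nets.
Since then, Keller and Smorodinsky \cite{KS} have reached the exponent $O(r^3)$ for separable spaces; see also \cite{CHJL} for Tverberg numbers of such spaces.
We show that the exponent $h\le r-1$ suffices in every space.
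Thus, up to a logarithm, the bound of \cite{ABFK} follows from Radon's lemma alone.

\begin{thm}\label{main}
Let a convexity space have Radon number $r$ and Helly number $h$, and let $0<\eps\le\frac12$.
Then every finite point set has a weak $\eps$-net of size at most
$$c(r)\cdot\eps^{-h}\log\tfrac1\eps .$$
The same holds with the fractional Helly number $f$ in place of $h$, with a constant that depends only on $r$ and $\beta(\frac12)$.
\end{thm}

The exponent $f$ cannot be lowered, and the exponent $h$ cannot be lowered by more than one.

\begin{thm}\label{lower}
For every integer $k\ge2$ and real $1<t<k$, there are convexity spaces
\begin{itemize}
\item[(a)] with fractional Helly number $k$ and Radon number at most $2\big\lceil\frac{2k^2}{k-t}\big\rceil+k$,
\item[(b)] with Helly number at most $k+1$ and finite Radon number,
\end{itemize}
each of which contains, for every small $\eps$, a point set all of whose weak $\eps$-nets have size $\Omega(\eps^{-t})$.
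\end{thm}

Taking an integer $t$ and $k=2t$ in (a), we see that for $r\ge36$ the best exponent valid for all spaces of Radon number at most $r$ lies between $\lfloor r/18\rfloor$ and $r-1$.

The earlier polynomial bounds for convexity spaces go through a selection lemma, which finds a point in the hulls of a positive fraction of all $s$-tuples, and the exponent is then $s$.
We work instead with samples whose size grows with $1/\eps$, which moves $s$ from the exponent into the constant.
The proof uses the main lemma of \cite{P} and the following result.

\begin{thm}[Holmsen--Lee \cite{HL}]\label{fh}
For every $r$ there are an integer $f_0$ and a positive function $\beta$ such that every convexity space with Radon number at most $r$ has the fractional Helly property for $f_0$-tuples with the function $\beta$.
\end{thm}

Their bound on $f$ and $h_c$ is about $r^{r^{\log r}}$.
P\'alv\"olgyi \cite{P} asked how large $f$ can be in terms of $r$ and $h$, and Holmsen \cite{Hsurvey} posed the corresponding problem for $h_c$.
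For separable spaces, Holmsen and Pat\'akov\'a \cite{HP} showed that $f$ is at most exponential in $r$.
We prove this for both parameters and for all spaces.

\begin{thm}\label{color}
In every convexity space with finite Radon number,
$$f\le h_c\le(2^{r-1}-2)(h-1)\lceil\log_2h\rceil+1.$$
\end{thm}

The axis-parallel flats of a grid, considered in \cite{P}, have $h=2$ and $f=2^{r-1}-1$ when the grid is infinite and has dimension $2^{r-1}-2$.
So Theorem \ref{color} is exact for $h=2$, and it determines the largest value of $f$ and of $h_c$ for a given $r$ up to a factor $O(r\log r)$.

Theorem \ref{main} also applies to two much studied families, for which the method of \cite{AKMM} gives far larger exponents.
A \emph{convex lattice set} is the intersection of $\Z^d$ with a convex set.
A simplicial complex is \emph{$d$-Leray} if its induced subcomplexes have no reduced rational homology in dimension $d$ or above.
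We denote the transversal number by $\tau$ and its fractional relaxation by $\tau^*$.

\begin{cor}\label{leray}
Let $\F$ be a finite family of nonempty sets that has a $d$-Leray nerve, or consists of convex lattice sets in $\Z^d$.
Then $\tau(\F)\le c(d)\cdot\tau^*(\F)^{d+1}\log(2\tau^*(\F))$.
\end{cor}

Finally, one step of our proof gives an exponent sublinear in $d$ for the usual convex sets of $\R^d$, provided that the points have small integer coordinates.

\begin{thm}\label{grid}
For all positive integers $d,j,M$ and $0<\eps\le\frac12$, every $P\subset\{1,\dots,M\}^d$ has a weak $\eps$-net in $\R^d$ of size at most $c(d,j)\cdot\eps^{-j}M^{d/j}\log\frac1\eps$.
\end{thm}

If $M\le\eps^{-K}$, then $j=\lceil\sqrt{Kd}\,\rceil$ gives size $O(\eps^{-2\sqrt{Kd}-1})$.
For fixed $K$, such point sets therefore cannot improve on the order $\sqrt d$ of the exponent in \cite{BBZ}.

\bigskip
\noindent
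\textbf{\large Repetitions and samples}
\smallskip

We allow $P$ to be a multiset, and regard its elements as distinct even when they coincide in $X$.
Families of convex sets may also have repeated members, in particular in the definition of $f$.
As noted in \cite{P}, the proof of Theorem \ref{fh} in \cite{Holmsen,HL} covers this case.
We let $r_k$ be the least number such that every multiset of $r_k$ points splits into $k$ parts with intersecting hulls.
About it we only need Jamison's bound $r_k\le r^{\lceil\log_2k\rceil}$ \cite{Jamison}.

An \emph{$m$-sample} of a finite nonempty multiset $A$ is a sequence of $m$ independent, uniformly random elements of $A$.
All our random variables take finitely many values.

\section{Proof of the upper bounds}

Let $k$ denote either $h$ or $f$.
In both cases there are $\delta,\beta>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $k$ independent copies of a random convex set $C$ are intersecting with probability at least $1-\delta$, then some point lies in $C$ with probability at least $\beta$.
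\end{itemize}
For $k=f$, take $\delta=\frac14$ and $\beta=\beta(\frac12)$, and approximate the distribution of $C$ by uniform distributions on larger and larger multifamilies.
For $k=h$, take $f_0$ from Theorem \ref{fh}.
We may assume that $f_0\ge h$, since the fractional Helly property passes to larger tuples.
If $\delta=\frac14\binom{f_0}{h}^{-1}$, then with probability at least $\frac34$ every $h$ out of $f_0$ independent copies are intersecting, and hence so are all $f_0$ of them.
The same approximation now gives $(*)$, with $\delta$ and $\beta$ depending only on $r$.

Fix $P$ with $|P|=n$, and let $\A$ be the family of its subsets of size $\lceil\eps n\rceil$.
We have to pierce $\conv(A)$ for every $A\in\A$.
The first lemma reduces this to finding one suitable random point.
Like the greedy argument of \cite{ABFK}, its proof counts tuples whose hull is not pierced.

\begin{lem}\label{net}
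Let $p>0$, and let $Y$ be a random point of $X$.
Suppose that $\Pr[Y\in\conv(S)]\ge p$ whenever $A\in\A$ and $S$ is an $m$-sample of $A$ independent of $Y$.
Then $P$ has a weak $\eps$-net of size at most $1+\frac2p\big(m\ln\frac1\eps+\ln\frac2p\big)$.
\end{lem}
\begin{proof}
Call a sequence $S\in P^m$ \emph{good} if $\Pr[Y\in\conv(S)]\ge\frac p2$.
For each $A\in\A$, at least a $\frac p2$ fraction of $A^m$ is good, so $A^m$ contains at least $\frac p2\eps^mn^m$ good sequences.

Let $u$ be the least integer greater than $\frac2p(m\ln\frac1\eps+\ln\frac2p)$, and let $N$ consist of $u$ independent copies of $Y$.
The expected number of good sequences in $P^m$ whose hull misses $N$ is at most $e^{-pu/2}n^m<\frac p2\eps^mn^m$.
Fix an $N$ for which this number is at most its expectation.
Then every $A^m$ contains a sequence whose hull meets $N$, so $\conv(A)$ meets $N$.
\end{proof}

The next statement is P\'alv\"olgyi's \cite[Lemma 3]{P}, which builds on \cite{Bukh}.
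We include the proof, because we need it for sampling with repetitions.

\begin{lem}\label{samples}
For every $\eta>0$ there is an $s=s(r,k,\eta)$ such that, for every finite nonempty multiset $B$, the hulls of $k$ independent $s$-samples of $B$ are intersecting with probability at least $1-\eta$.
\end{lem}
\begin{proof}
Any $kr_k$ points can be split into $k$ groups of size $r_k$ with intersecting hulls: partition $r_k$ of them suitably, and fill up the groups with the others.
There are at most $k^{kr_k}$ ways to split them.
By symmetry, the hulls of $k$ independent $r_k$-samples are therefore intersecting with probability at least $k^{-kr_k}$.
If $s$ is a multiple of $r_k$, then $k$ independent $s$-samples contain $s/r_k$ independent such trials, and it is enough that one of them succeeds.
\end{proof}

The main step is the following.
The point $x$ in its proof is selected by dependent random choice (see \cite{FS}).

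\begin{lem}\label{deep}
There is an $m\le c(r,k,\delta)\cdot\eps^{1-k}$ with the following property.
Let $A$ be a random member of $\A$, with any distribution, and let $S$ be an $m$-sample of $A$.
Then some $y\in X$ satisfies $\Pr[y\in\conv(S)]\ge\beta\eps/2$.
\end{lem}
\begin{proof}
Put $\eta=\delta/4$, take $s$ from Lemma \ref{samples}, and let
$$\ell=\big\lceil\eta^{-1}\eps^{1-k}\ln(ks/\eta)\big\rceil,\qquad m=s\ell,\qquad\theta=\lceil\eps n\rceil/n\ge\eps .$$
Let $(A_1,S_1),\dots,(A_k,S_k)$ be independent copies of $(A,S)$, and let $B=A_1\cap\dots\cap A_k$.
Call $B$ \emph{thin} if $|B|<\eta\theta^kn$.
For $x\in P$ define
$$w(x)=\Pr[x\in A],\qquad g(x)=\Pr[x\in B\text{ and $B$ is thin}].$$
Over $x\in P$, the average of $w$ is $\theta$, and the average of $g$ is at most $\eta\theta^k$.
By Jensen's inequality, some $x\in P$ satisfies
$$w(x)^k-\frac{g(x)}{2\eta}\ge\frac{\theta^k}2 .$$
For this $x$ we have $w(x)\ge\eps/2$ and $g(x)\le2\eta\,w(x)^k$.

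Condition on the event $x\in B$, which has probability $w(x)^k$.
The pairs $(A_i,S_i)$ remain independent, and each is now distributed as $(A,S)$ conditioned on $x\in A$.
The probability that $B$ is thin is now at most $2\eta$.

Fix $A_1,\dots,A_k$ for which $B$ is not thin.
Then $B$ makes up at least an $\eta\eps^{k-1}$ fraction of each $A_i$.
Cut each $S_i$ into $s$ runs of length $\ell$.
A run misses $B$ with probability at most $\exp(-\eta\eps^{k-1}\ell)\le\frac\eta{ks}$, so with probability at least $1-\eta$ all $ks$ runs meet $B$.
Given that they do, take the first element of $B$ from each run.
These elements form $k$ independent $s$-samples of $B$, one inside each $S_i$.
By Lemma \ref{samples}, their hulls are intersecting with probability at least $1-\eta$.

Altogether, conditioned on $x\in B$, the sets $\conv(S_1),\dots,\conv(S_k)$ are intersecting with probability at least $1-4\eta=1-\delta$.
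By $(*)$, there is a $y$ with $\Pr[y\in\conv(S)\mid x\in A]\ge\beta$.
Multiplying by $w(x)\ge\eps/2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use duality, as Alon and Kleitman \cite{AK} did.
Consider the zero-sum game in which one player picks $A\in\A$, the other picks $y\in X$, and the latter wins the probability that $y$ lies in the hull of an $m$-sample of $A$.
The game is finite, since it only matters which hulls of subsets of $P$ contain $y$.
By Lemma \ref{deep} and the minimax theorem, there is a random point $Y$ that satisfies the condition of Lemma \ref{net} with $p=\beta\eps/2$ and $m=O(\eps^{1-k})$.
The resulting net has size $O(\eps^{-k}\log\frac1\eps)$.
As $k$ is bounded in terms of $r$, the constant depends only on the stated parameters.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leray}]
An optimal fractional transversal with rational weights gives a multiset $P$ of which every member of $\F$ contains at least a $1/\tau^*$ fraction.
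It remains to check that Theorem \ref{main} applies with exponent $d+1$.
Convex lattice sets have finite Radon number by Onn \cite{Onn}, and $f=d+1$ by B\'ar\'any and Matou\v sek \cite{BM}.

If the nerve of $\F$ is $d$-Leray, then so is the nerve of the family of all intersections of members of $\F$ \cite{AKMM}.
By Kalai and Meshulam \cite{KM}, the convexity space generated by $\F$ then has $h\le h_c\le d+1$.
It also has $r\le2^{d+1}$.
Indeed, index $2^{d+1}$ points by $\{0,1\}^{d+1}$, and let the $i$-th color class consist of the hulls of the two halves determined by the $i$-th coordinate.
All colorful choices are intersecting, so one of the classes is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
Choose $i\in\{1,\dots,j\}$ uniformly at random, and let $Y$ be the average of an $i$-sample of $P$.
Let $m$ be the least integer with $\binom mj\ge2(jM)^d$, so that $m=O(M^{d/j})$.

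Let $x_1,\dots,x_m$ be an $m$-sample of some $A\in\A$.
The sums of $j$ of these points take at most $(jM)^d$ values, so at least half of the $j$-element index sets share their sum with another one.
By symmetry, $\{1,\dots,j\}$ does so with probability at least $\frac12$.
In that case, cancelling the common terms gives a nonempty $I\subset\{1,\dots,j\}$ such that the average of $(x_i)_{i\in I}$ lies in $\conv(x_{j+1},\dots,x_m)$.
Hence some fixed $I$ has this property with probability at least $2^{-j-1}$.

With probability at least $\eps^j/j$, the sample defining $Y$ has size $|I|$ and lies in $A$, and given this it is an $|I|$-sample of $A$.
So Lemma \ref{net} applies with $p=2^{-j-1}\eps^j/j$.
\end{proof}

\section{Proof of the lower bounds}

Fix $k$ and $t$ as in Theorem \ref{lower}, and let $v_0$ be a large enough constant depending on them.
For every large $n$, put $p=n^{-1/t}$, and choose a bipartite graph with parts $U_n,V_n$ of size $n$ such that
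\begin{itemize}
\item[(i)] all degrees are between $pn/2$ and $2pn$,
\item[(ii)] for every $v\le v_0$, any $v$ vertices span at most $tv$ edges.
\end{itemize}
The random graph with edge probability $p$ has both properties with high probability.
For (i) use Chernoff's bound.
For (ii), the expected number of subgraphs with $v$ vertices and $e>tv$ edges is $O(n^{v-e/t})=o(1)$.

Take the disjoint union of these graphs, with parts $U=\bigcup U_n$ and $V=\bigcup V_n$, and write $\Gamma(v)$ for the neighborhood of $v$.
The union also satisfies (ii).
It follows that any $k$ vertices have at most $b=\frac{kt}{k-t}$ common neighbors, because $kb'>t(k+b')$ for $b'>b$.

Both spaces are built from this graph, and in both the size of nets is bounded by the following count.

\begin{lem}\label{count}
Let $J\subset V$ and $T\subset U$ be finite, and suppose that $|\Gamma(v)\setminus T|<pn/4$ for all $v\in V_n\setminus J$.
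Then $|J|+8|T|\ge n$.
\end{lem}
\begin{proof}
By (i), each $v\in V_n\setminus J$ sends more than $pn/4$ edges to $T\cap U_n$, and this set receives at most $2pn|T|$ edges.
\end{proof}

Given a small $\eps$, we use $n=\lfloor(4\eps)^{-t}\rfloor$, so that $\eps\le p/4$.
It is then enough to show that nets have size $\Omega(n)$.

\begin{proof}[Proof of Theorem \ref{lower}(a)]
Let $X$ consist of $U$ and of a new point $z_J$ for every $J\subset V$ with $|J|<k$.
The convex sets are
$$C(W,S)=S\cup\{z_J\mid W\subset J\},$$
where $W\subset V$, $S\subset U$, and every vertex of $S$ is adjacent to every vertex of $W$.
These include $X=C(\emptyset,U)$ and $\emptyset=C(V,\emptyset)$, and we have $\bigcap C(W_i,S_i)=C(\bigcup W_i,\bigcap S_i)$.
Note that if $|W|\ge k$, then $C(W,S)=S$ has at most $b$ points.

\smallskip
\emph{Nets.}
Let $N$ be a weak $\eps$-net for $U_n$.
Put $T=N\cap U$, and let $J$ be the union of the index sets of the other points of $N$.
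For $v\in V_n\setminus J$, the convex set $C(\{v\},\Gamma(v)\setminus T)$ misses $N$, so $|\Gamma(v)\setminus T|<\eps n$.
Lemma \ref{count} gives $|N|\ge n/(k+8)$.

\smallskip
\emph{Radon number.}
Let $a=2\lceil\frac{2k^2}{k-t}\rceil$, so that $a>4k$.
Any $a+k$ points include either $k+1$ new points or $a$ points of $U$, and it suffices to find a Radon partition of these.

Consider $z_{J_0},\dots,z_{J_k}$.
Some $J_i$ contains the intersection of the other $k$ sets.
Otherwise there would be, for each $i$, a vertex that belongs to all the sets except $J_i$, and $k$ of these distinct vertices would lie in $J_0$.
For such an $i$, the point $z_{J_i}$ is in the hull of the others.

Now let $Y\subset U$ have size $a$.
Let $Z$ be the set of vertices with at least $a/2$ neighbors in $Y$, and let $J\subset Z$ be the set of those with at most $2k$ non-neighbors in $Y$.
By (ii) we have $|Z|<4k$, since $4k\cdot\frac a2>t(a+4k)$, and $|J|<k$, since $k(a-2k)>t(a+k)$.
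Split $Y$ into two equal halves at random.
For a vertex of $Z\setminus J$, the probability that all its non-neighbors fall into the same half is at most $4^{-k}$.
As $4k\cdot4^{-k}<1$, there is a split for which this happens to no vertex of $Z\setminus J$.
Then the common neighbors of either half all belong to $J$, so the hulls of both halves contain $z_J$.

\smallskip
\emph{Fractional Helly number.}
Any $k-1$ of the sets $C(\{v\},\emptyset)$ are intersecting and no $k$ of them are, so $f\ge k$.
For the converse, let $\F$ be a finite family in which an $\alpha$ fraction of the $k$-tuples are intersecting, while each point lies in at most a $\beta$ fraction of the members.
We show that $\alpha\to0$ as $\beta\to0$, uniformly in $\F$.

Fix a representation $C(W,S)$ of every member.
Call the member \emph{small} if $|W|\ge k$, and \emph{large} otherwise.
Put $\eta=\beta^{1/(2k)}$, and call $v\in V$ \emph{popular} if at least an $\eta$ fraction of all members are large and have $v\in W$.
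There are at most $k/\eta$ popular vertices.
The large members with a given $W$ all contain $z_W$.
Hence the large members whose $W$ has only popular vertices form at most a $(1+k/\eta)^k\beta=O(\sqrt\beta)$ fraction of $\F$.
Label every other large member with an unpopular vertex of its $W$.
Each label is used by less than an $\eta$ fraction of $\F$.

Let $m$ be the least integer with $m^{k-1}>b$.
Choose $km$ members of $\F$ independently and uniformly, in $k$ groups of size $m$.
As $\beta\to0$, the following statements about the chosen members hold with probability $1-o(1)$:
\begin{itemize}
\item no small member meets another member;
\item the large members are all labelled, and their labels are distinct;
\item if $k$ members have distinct labels, then no further member meets their intersection.
\end{itemize}
The first and the third hold because the set in question has at most $b$ points, so it meets an independent random member with probability at most $b\beta$.

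On the other hand, $k$ independent members are intersecting with probability at least $\alpha$, as repetitions can only help.
Apply Jensen's inequality once for each group.
This shows that, with probability at least $\alpha^{m^k}$, all $m^k$ choices of one member from each group are intersecting.

Suppose that this happens together with the three statements above.
Then all chosen members are large and have distinct labels.
Each of the $m^k$ choices has a common point, which lies in $U$ and is adjacent to the $k$ labels of that choice.
By the third statement, these points are distinct.
We have found $km^k$ edges on $m^k+km$ vertices, which contradicts (ii) because $m^{k-1}>b$.
Therefore $\alpha^{m^k}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
We turn a simplicial complex into a convexity space in the manner of Bukh \cite{Bukh}; see also \cite{Hsurvey}.
Consider all pairs $(v,S)$ with $v\in V$ and $S\subset\Gamma(v)$.
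Call a set of pairs \emph{consistent} if $S_0\cap\dots\cap S_k\ne\emptyset$ whenever it contains pairs $(v_0,S_0),\dots,(v_k,S_k)$ with distinct $v_0,\dots,v_k$.
The points of $X$ are the consistent sets.
The convex sets are $C(Q)=\{x\in X\mid Q\subset x\}$, where $Q$ is any set of pairs.
Sets $C(Q_i)$ are intersecting exactly if $\bigcup Q_i$ is consistent.
Inconsistency is witnessed by $k+1$ pairs, so the Helly number is at most $k+1$.

\smallskip
\emph{Nets.}
For $u\in U$, the set $x_u$ of all pairs $(v,S)$ with $u\in S$ is consistent.
Let $N$ be a weak $\eps$-net for the points $x_u$, $u\in U_n$.

For every $x\in X$ there are $J_x\subset V$ and $T_x\subset U$, of size at most $k$ and $b$ respectively, such that each $(v,S)\in x$ has $v\in J_x$ or $S\cap T_x\ne\emptyset$.
This is clear if fewer than $k$ vertices occur as first coordinates in $x$.
Otherwise, let $J_x$ consist of $k$ of them, and let $T_x$ be the set of their common neighbors.

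Let $J$ and $T$ be the unions of these sets over $x\in N$.
For $v\in V_n\setminus J$, the convex set $C(\{(v,\Gamma(v)\setminus T)\})$ misses $N$ and contains $x_u$ for all $u\in\Gamma(v)\setminus T$.
So Lemma \ref{count} gives $|N|\ge n/(k+8b)$.

\smallskip
\emph{Radon number.}
Suppose that $\ell$ is large and that some points, indexed by $\{0,1\}^\ell$, have no Radon partition.
Let $Q_j^\sigma$ be the set of pairs common to all points whose $j$-th index is $\sigma$.
The hull of these points is $C(Q_j^\sigma)$, so $Q_j^0\cup Q_j^1$ is inconsistent.
Thus it contains pairs $(v_{j,i},S_{j,i})$, $0\le i\le k$, with distinct first coordinates and with
\begin{equation}\label{empty}
S_{j,0}\cap\dots\cap S_{j,k}=\emptyset .
\end{equation}
Any choice of one such pair for each $j$ is contained in one of our $2^\ell$ points, and so it is consistent.

By Ramsey's theorem, pass to a large set of indices on which the truth of $v_{j,i}=v_{j',i'}$, for $j<j'$, depends only on $i$ and $i'$.
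It is false whenever $i\ne i'$, since otherwise $j<j'<j''$ would give $v_{j',i'}=v_{j,i}=v_{j'',i'}=v_{j',i}$.
By consistency, for all $j_0<\dots<j_k$ we can therefore choose
$$u(j_0,\dots,j_k)\in S_{j_0,0}\cap\dots\cap S_{j_k,k}.$$
Now apply the canonical Ramsey theorem of Erd\H os and Rado \cite{ER}.
It gives a large subset of the indices and a set $D\subset\{0,\dots,k\}$ such that two increasing tuples from this subset have the same value of $u$ exactly if they agree in the positions of $D$.

If $i\in D$, then fixing the other positions and varying $j_i$ gives more than $b$ common neighbors of $k$ distinct vertices, which is impossible.
So $u$ is constant.
An index $j$ with at least $k$ indices on each side can be put in any position.
Hence the value of $u$ lies in $S_{j,i}$ for all $i$, contradicting \eqref{empty}.
\end{proof}

\section{Proof of the colorful Helly bound}

The inequality $f\le h_c$ of Theorem \ref{color} is a theorem of Holmsen \cite{Holmsen}, so we only need to bound $h_c$.
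We index disjoint pairs of convex sets by partitions, following Holmsen and Lee \cite{HL}, and proceed by doubling, as in Jamison's bound on $r_k$.
The new point is that each doubling costs only an additive number of colors.

Let $q=2^{r-1}-1$, and let $\F_1,\dots,\F_m$ be finite nonempty families of convex sets.
Call $J\subset\{1,\dots,m\}$ \emph{$a$-good} if every choice of at most $a$ sets from each $\F_j$, $j\in J$, is intersecting.

\begin{lem}\label{double}
For $a\ge1$, every $a$-good set can be made $2a$-good by deleting at most $(q-1)(h-1)$ of its elements.
\end{lem}
\begin{proof}
Let $J$ be $a$-good.
Call a subset of $J$ \emph{bad} if it has at most $h-1$ elements and is not $2a$-good.
Suppose that there are $q$ pairwise disjoint bad sets.
Assign one of them, $G_\pi$, to each of the $q$ partitions $\pi$ of $\{1,\dots,r\}$ into two nonempty parts, which we regard as a function $\pi\colon\{1,\dots,r\}\to\{0,1\}$.

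Split a choice witnessing that $G_\pi$ is bad into two choices, each with at most $a$ sets from every family.
Their intersections $K_\pi^0$ and $K_\pi^1$ are disjoint convex sets.
Since $J$ is $a$-good and the sets $G_\pi$ are disjoint, we can pick points
$$x_i\in\bigcap_\pi K_\pi^{\pi(i)},\qquad i=1,\dots,r.$$
For every $\pi$, the hulls of the two parts lie in $K_\pi^0$ and $K_\pi^1$.
So these are $r$ distinct points without a Radon partition, a contradiction.

Hence a maximal collection of disjoint bad sets has at most $q-1$ members.
Delete their elements from $J$.
If the rest were not $2a$-good, then a witnessing choice would contain at most $h$ sets with no common point.
Two of these must come from the same family, because $J$ is $1$-good.
The indices of their families would thus form a further bad set, contradicting maximality.
\end{proof}

Let $m=(q-1)(h-1)\lceil\log_2h\rceil+1$, and suppose that all colorful choices are intersecting, that is, $\{1,\dots,m\}$ is $1$-good.
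After $\lceil\log_2h\rceil$ applications of Lemma \ref{double}, a nonempty $h$-good set remains.
For any $j$ in this set, all subfamilies of $\F_j$ of size at most $h$ are intersecting, and so is $\F_j$.
This proves Theorem \ref{color}.\qed

\bigskip
\noindent
\textbf{\large Concluding remarks}
\smallskip

Some gaps remain.
We have not determined where the optimal exponent lies between $h-1$ and $h$, or between $\lfloor r/18\rfloor$ and $r-1$, and we do not know whether the logarithm in Theorem \ref{main} is needed.
We also know of no space with $h_c>2^{r-1}-1$.

For arbitrary point sets in $\R^d$, our results do not improve the bounds of \cite{BBZ,Rubin2,Rubind}.
Theorem \ref{grid} is some evidence that the true exponent there is $\Theta(\sqrt d)$.
By Theorem \ref{lower}(a), however, no exponent $o(d)$ can be deduced from the bounds $r\le d+2$ and $h,f\le d+1$ alone.

\begin{thebibliography}{99}
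\small

\bibitem{ABFK} N. Alon, I. B\'ar\'any, Z. F\"uredi, D. J. Kleitman, Point selections and weak $\eps$-nets for convex hulls, Combin. Probab. Comput. 1 (1992), 189--200.

\bibitem{AKMM} N. Alon, G. Kalai, J. Matou\v sek, R. Meshulam, Transversal numbers for hypergraphs arising in geometry, Adv. Appl. Math. 29 (2002), 79--101.

\bibitem{AK} N. Alon, D. J. Kleitman, Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem, Adv. Math. 96 (1992), 103--112.

\bibitem{BM} I. B\'ar\'any, J. Matou\v sek, A fractional Helly theorem for convex lattice sets, Adv. Math. 174 (2003), 227--235.

\bibitem{BBZ} S. Bhore, R. Browne, D. W. Zheng, Strong lower bounds for weak epsilon-nets, arXiv:2610.40982 (2026).

\bibitem{Bukh} B. Bukh, Radon partitions in convexity spaces, arXiv:1009.2384 (2010).

\bibitem{BMN} B. Bukh, J. Matou\v sek, G. Nivasch, Lower bounds for weak epsilon-nets and stair-convexity, Israel J. Math. 182 (2011), 199--228.

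\bibitem{CEG} B. Chazelle, H. Edelsbrunner, M. Grigni, L. Guibas, M. Sharir, E. Welzl, Improved bounds on weak $\eps$-nets for convex sets, Discrete Comput. Geom. 13 (1995), 1--15.

\bibitem{CHJL} M. Cho, A. F. Holmsen, A. Jung, H. Liu, Strong invariants and Tverberg numbers in convexity spaces, arXiv:2607.29403 (2026).

\bibitem{ER} P. Erd\H os, R. Rado, A combinatorial theorem, J. London Math. Soc. 25 (1950), 249--255.

\bibitem{FS} J. Fox, B. Sudakov, Dependent random choice, Random Structures Algorithms 38 (2011), 68--99.

\bibitem{Holmsen} A. F. Holmsen, Large cliques in hypergraphs with forbidden substructures, Combinatorica 40 (2020), 527--537.

\bibitem{Hsurvey} A. F. Holmsen, Helly type problems in convexity spaces, arXiv:2408.05871 (2024).

\bibitem{HL} A. F. Holmsen, D.-G. Lee, Radon numbers and the fractional Helly theorem, Israel J. Math. 241 (2021), 433--447.

\bibitem{HP} A. F. Holmsen, Z. Pat\'akov\'a, The fractional Helly number for separable convexity spaces, preprint (2024).

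\bibitem{Jamison} R. E. Jamison-Waldner, Partition numbers for trees and ordered sets, Pacific J. Math. 96 (1981), 115--140.

\bibitem{KM} G. Kalai, R. Meshulam, A topological colorful Helly theorem, Adv. Math. 191 (2005), 305--311.

\bibitem{KS} C. Keller, S. Smorodinsky, A colorful extension of VC-dimension and geometric applications, arXiv:2607.10496 (2026).

\bibitem{Levi} F. W. Levi, On Helly's theorem and the axioms of convexity, J. Indian Math. Soc. 15 (1951), 65--76.

\bibitem{MY} S. Moran, A. Yehudayoff, On weak $\eps$-nets and the Radon number, Discrete Comput. Geom. 64 (2020), 1125--1140.

\bibitem{Onn} S. Onn, On the geometry and computational complexity of Radon partitions in the integer lattice, SIAM J. Discrete Math. 4 (1991), 436--447.

\bibitem{P} D. P\'alv\"olgyi, Radon numbers grow linearly, arXiv:1912.02239 (2019).

\bibitem{Rubin2} N. Rubin, An improved bound for weak epsilon-nets in the plane, J. ACM 69 (2022), Article 32.

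\bibitem{Rubind} N. Rubin, Stronger bounds for weak epsilon-nets in higher dimensions, Discrete Comput. Geom. (2026); arXiv:2104.12654.

\end{thebibliography}

\end{document}
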